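\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pt}{\{\mathrm{pt}\}}

\begin{document}
\title{Links of Mazur manifolds by surgery on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nersisyan's theorems that a ribbon pair of Mazur manifolds forms a non-split link in $S^4$ and, after a change of framing, a link in $\#^n\CP^2$ that splits topologically but not smoothly. The links come from surgery on one circle, so a single isotopy identifies the ambient manifold and unknots each component. A general position argument removes the concordance from the smooth splitting problem. Both obstructions then come from the instanton homology of one 3-manifold.
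\end{abstract}

\maketitle

\section{Introduction}

Mazur \cite{Mazur} found contractible 4-manifolds that are not balls but whose doubles are $S^4$. Prompted by work of Golla and Marengon on links of 2-spheres \cite{GM}, Nersisyan \cite{Ner} recently showed that two such manifolds can be linked, and even linked exotically, while each is unknotted. The purpose of this paper is to prove these results more simply.

Let $K\subset S^1\times S^2$ be a framed knot of winding number one, and let $M(K)$ be $S^1\times B^3$ with a 2-handle attached along $K$. As in \cite{Ner}, we call $M=M(K)$ a \emph{Mazur manifold} if it is not diffeomorphic to $B^4$. Raising the framing by $n$ gives a manifold $M_n$.

\begin{defn}[\cite{Ner}]
Mazur manifolds $M=M(K)$ and $M'=M(K')$ are a \emph{ribbon pair} if there is a framed concordance $C\subset S^1\times S^2\times I$ from $K$ to $K'$ on which the height is a Morse function without local maxima.
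\end{defn}

The following are Theorems 1 and 2 of \cite{Ner}. Standard embeddings are defined in Section~\ref{sec:standard}. When $n$ is negative, $\#^n\CP^2$ means a sum of $|n|$ copies of $\overline{\CP^2}$.

\begin{theorem}\label{thm1}
Every ribbon pair $(M,M')$, with concordance $C$, admits a smooth link
$$L_C:M\sqcup -M'\hookrightarrow S^4$$
whose components are smoothly standard and cannot be separated by a topologically embedded $S^3$.
\end{theorem}

\begin{theorem}\label{thm2}
For the same pair and any $n\neq0$, there is a smooth link
$$L_{C,n}:M_n\sqcup -M'\hookrightarrow \#^n\CP^2$$
whose components are smoothly standard and cannot be separated by a smooth $S^3$. The link is topologically standard, and in particular is split by a topological $S^3$.
\end{theorem}

\subsection{The two proofs compared}
Our links have the same complements as those of \cite{Ner}. The proof differs in three places.

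First, \cite{Ner} recognizes $S^4$ by Kirby calculus on a ribbon diagram, and makes further calculations for each component, before and after blowing up. We observe that a thickened concordance is a copy of $S^1\times B^3$ and shrink it toward one end. This proves all of these statements at once, for any concordance and any ambient manifold (Proposition~\ref{prop:link}).

Second, \cite{Ner} uses two theorems of Daemi, Lidman, Vela-Vick and Wong \cite{DLVW}, which say that ribbon homology cobordisms are injective on fundamental groups and on Heegaard Floer homology. The former depends on geometrization. We need neither. The Lefschetz fixed point theorem replaces the first, and the fact that homotopic circles in a 4-manifold are isotopic replaces the second (Lemma~\ref{lem:absorb}).

Third, \cite{Ner} combines results of Akbulut--Karakurt \cite{AK}, Conway--Tosun \cite{CT} and Scharlemann \cite{Sch} to control the Floer homology of $\partial M$. One lemma on instanton homology, proved below from Floer's exact triangle and the Kronheimer--Mrowka nonvanishing theorem, serves for both of our obstructions (Lemma~\ref{lem:floer}).

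\subsection{Earlier work}
Several of these ideas are borrowed. Proposition~\ref{prop:link} adapts Mazur's argument for the double, and Section~\ref{sec:standard} follows \cite[Section 2]{Ner}. The fixed point argument is a variant of the Gerstenhaber--Rothaus degree argument \cite{GR}, which Gordon applied to ribbon concordances \cite{Gor81}.

Lemma~\ref{lem:absorb} starts from the description of a doubled cobordism in \cite[Proposition 5.1]{DLVW}; see \cite[Section 3]{Yas} for a related cancellation. A special case, for contractible manifolds with an Andrews--Curtis trivial handle decomposition, is \cite[Lemma 6.1]{Ner}. There it is proved by handle slides and used for a different theorem.

Lemma~\ref{lem:floer} is known. Its nonvanishing statement, and the cabling argument that we give for it, are due to Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ}. Its isomorphisms are used by Daemi, Lidman and Miller Eismeier in \cite{DLM}.

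\medskip
\textbf{Conventions.} Manifolds are compact, oriented and smooth, and corners are rounded. Embeddings, diffeomorphisms and homeomorphisms preserve orientation, and isotopies are ambient. The complement of a codimension-zero submanifold means the complement of its interior. The reverse of a cobordism $W:Y\to Y'$ is $\overline W:Y'\to Y$, with underlying manifold $-W$. We abbreviate $H=S^1\times B^3$ and $Q=\partial H$.

\medskip
\textbf{Organization.} Section~\ref{sec:standard} treats standard embeddings. Theorem~\ref{thm1} is proved in Section~\ref{sec:S4} and Theorem~\ref{thm2} in Section~\ref{sec:CP2}. Section~\ref{sec:further} records two by-products of the proof.

\section{Standard knots and links}\label{sec:standard}

We begin with a familiar cancellation.

\begin{lem}\label{lem:circles}
Let $N$ be a connected 4-manifold, and let $c_1,\dots,c_m$ be disjoint framed circles in the interior of $N\,\#\,m(S^1\times S^3)$. Suppose that $c_i$ is freely homotopic, up to orientation, to $S^1\times\pt$ in the $i$th summand. Then surgery on these circles gives $N$, relative to the boundary.
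\end{lem}

\begin{proof}
By general position, the $c_i$ are simultaneously isotopic to the circles $S^1\times\pt$. Surgery on $S^1\times\pt\subset S^1\times S^3$ gives $S^4$ for either framing, since the twist relating the framings extends over the exterior $S^1\times B^3$.
\end{proof}

The double $M\cup-M=\partial(M\times I)$ of $M=M(K)$ is obtained from $\partial(H\times I)=S^1\times S^3$ by surgery on $K$. It is therefore $S^4$. Deleting a ball from $-M$ embeds $M$ in $B^4$. For a closed connected 4-manifold $Z$, the composite $M\subset B^4\hookrightarrow Z$ is the \emph{standard embedding}. The \emph{unlink} consists of standard embeddings in disjoint balls. A knot or link is smoothly (topologically) \emph{standard} if it is smoothly (topologically) isotopic to the corresponding model.

The disc theorem says that any two smooth balls $B^4\hookrightarrow Z$ are smoothly isotopic \cite{Pal}. By the annulus theorem \cite{Qui}, any two locally flat balls are topologically isotopic. The models are thus well defined. Since each model lies in a ball, we also have the following principle.
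\begin{equation}\label{eq:disc}
\parbox{0.85\textwidth}{\emph{Composing a model with a diffeomorphism (homeomorphism) of $Z$ gives a smoothly (topologically) standard embedding.}}
\end{equation}

\begin{prop}\label{prop:top}
Let $Z$ be closed and simply connected. A smooth embedding $L$ of one or two Mazur manifolds in $Z$ with simply connected complement is topologically standard.
\end{prop}

\begin{proof}
If there are two components, join them by a tube along an arc, and do the same for the unlink. Now $L$ and its model extend to embeddings of one contractible manifold $\Delta$. Deleting an arc does not change $\pi_1$, so both complements are simply connected. Both have the intersection form of $Z$ and are bounded by the homology sphere $-\partial\Delta$.

Freedman's classification, in the form of \cite[Theorem 0.7]{Boy}, says that if two smooth simply connected 4-manifolds have isomorphic forms and are bounded by a homology sphere, then every homeomorphism of their boundaries extends. Extend the identity of $\partial\Delta$ over the complements, glue in $\Delta$, and apply \eqref{eq:disc}.
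\end{proof}

\section{Non-split links in \texorpdfstring{$S^4$}{S4}}\label{sec:S4}

\subsection{The link of a concordance}
Let $Z$ be closed and connected, and put $X=(Q\times I)\#Z$. A \emph{framed concordance in $X$} is an embedding
$$a:S^1\times D^2\times I\hookrightarrow X$$
that meets $\partial X$ exactly in framed knots $K_0\subset Q\times\{0\}$ and $K_1\subset Q\times\{1\}$, at its two ends, and is a product near them. We assume that these knots have winding number one. Replacing $S^1\times D^2\times I$ by $D^2\times S^1\times I$ turns $X$ into a cobordism $W_a$ from $\partial M(K_0)$ to $\partial M(K_1)$.

\begin{prop}\label{prop:link}
The manifold $\Sigma=M(K_0)\cup W_a\cup-M(K_1)$ is diffeomorphic to $Z$. Under any such diffeomorphism, $M(K_0)$ and $-M(K_1)$ are both smoothly standard.
\end{prop}

\begin{proof}
Set $P=H\cup X\cup-H$, and regard $D^2\times I$ as a 3-ball. Then $a$ is a framed circle in $P$. Surgery on this circle removes the image of $a$ and glues in
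$$D^2\times\partial(D^2\times I)=(D^2\times D^2\times\{0\})\cup(D^2\times S^1\times I)\cup(D^2\times D^2\times\{1\}).$$
The first piece is the 2-handle of $M(K_0)$, the second completes $W_a$, and the third is the 2-handle of $-M(K_1)$. The result of the surgery is therefore $\Sigma$.

Choose $\delta>0$ so that the pair $(X,a)$ is a product up to height $\delta$, and a diffeomorphism $s:[0,1]\to[0,\delta]$ equal to the identity near $0$. Push down along the $I$-coordinate of $a$, cutting off outside a neighborhood of its image. This gives a diffeomorphism of $P$ that fixes $H$ and sends $a(\theta,z,t)$ to $a(\theta,z,s(t))$. It identifies $\Sigma$ with the surgery along the shortened embedding, by a map that is the identity on $M(K_0)$.

The part of $P$ above height $\delta$ is $(-H)\#Z$. Hence the latter surgery is
$$M(K_0)\cup\big(\partial M(K_0)\times[0,\delta]\big)\cup\big((-M(K_0))\#Z\big).$$
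This is $S^4\#Z=Z$, containing $M(K_0)$ as the standard embedding. By \eqref{eq:disc}, $M(K_0)$ is standard under every diffeomorphism $\Sigma\cong Z$. Shrinking $a$ toward its other end proves the same for $-M(K_1)$.
\end{proof}

From now on, fix a ribbon pair $(M,M')$ with concordance $C$. Taking $Z=S^4$ gives the link $L_C$, with standard components and complement $W_C$. Put
$$Y=\partial M,\qquad Y'=\partial M',\qquad Y_k=\partial M_k,$$
and let $\mu$ be a meridian of $K$, viewed in any $Y_k$. It normally generates $\pi_1(Y_k)$, because the quotient is $\pi_1(Q)/\langle[K]\rangle=1$. The ribbon hypothesis enters only through the next lemma.

\begin{lem}\label{lem:handles}
The cobordism $W_C$ is built from $Y\times I$ by attaching 1-handles $x_1,\dots,x_m$ and then 2-handles along loops
\begin{equation}\label{eq:rel}
r_i=x_i^{-1}v_i\,\mu\,v_i^{-1},\qquad v_i\in\pi_1(Y)*\langle x_1,\dots,x_m\rangle,\quad 1\le i\le m.
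\end{equation}
\end{lem}

\begin{proof}
Arrange that $C$ first creates unknots $U_1,\dots,U_m$ and then attaches disjoint bands to these and to $U_0=K$. Since $C$ is an annulus, there are $m$ bands and they join the $U_i$ in a tree. We can therefore number them so that the $i$th band joins $U_i$ to some $U_j$ with $j<i$.

We use the usual handle decomposition of a surface exterior \cite[Section 6.2]{GS}. Each birth adds a 1-handle, whose generator $x_i$ is a meridian of $U_i$. The $i$th band adds a 2-handle along $x_i^{-1}w_ix_jw_i^{-1}$ for some word $w_i$, where $x_0=\mu$. Gluing in $D^2\times S^1\times I$ makes this a decomposition relative to $Y$. If $j=0$, the relator has the required form with $v_i=w_i$. Otherwise, by induction, the $j$th relator is already $r_j$. A slide over the $j$th handle multiplies the $i$th relator by $w_ir_jw_i^{-1}$, which gives \eqref{eq:rel} with $v_i=w_iv_j$.
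\end{proof}

\subsection{Instanton homology}
Write $I_*$ for Floer's instanton homology of a homology sphere, and $I^w_*$ for that of a homology $S^1\times S^2$ with its nontrivial $\mathrm{SO}(3)$-bundle, both over $\mathbb C$. Let $J$ be a knot in a homology sphere $V$, and let $V(J;r)$ be its $r$-surgery. We use four standard results.

\begin{enumerate}
\item[(a)] The group $I_*(V)$ vanishes if every homomorphism $\pi_1(V)\to\SU(2)$ is trivial. Cobordisms between homology spheres with $H_1=0$ and $b^+=0$ induce maps on $I_*$, compatibly with composition \cite{Flo88,Don}.
\item[(b)] There is an exact triangle
$$I_*(V)\to I_*(V(J;-1))\to I^w_*(V(J;0))\to I_*(V),$$
whose first map is induced by the trace of the surgery. Also $I_*^w(S^1\times S^2)=0$. See \cite{Flo90,BD}, or \cite[Section 1.2]{DLM} for this formulation.
\item[(c)] An irreducible homology $S^1\times S^2$ has $I^w_*\neq0$ \cite[Theorem 7.21]{KM}.
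\item[(d)] Let $J'$ be the $(2,-1)$-cable of $J$, winding twice along $J$. Then $V(J';-1)=V(J;-1/4)$. Moreover, $V(J';0)$ is the union of the exterior of $J$ and a Seifert fibered space over the disc with two exceptional fibers \cite[Section 7]{Gor83}.
\end{enumerate}

\begin{lem}\label{lem:floer}
For every $k$, the trace of $(-1)$-surgery on $\mu\subset Y_k$ induces an isomorphism $I_*(Y_k)\to I_*(Y_{k+1})$, and these groups are nonzero.
\end{lem}

\begin{proof}
In $Y_k$, the curve $\mu$ is isotopic to the core of the surgery torus. Its exterior is thus the exterior $E$ of $K\subset Q$, and a slam dunk gives
$$Y_k(\mu;0)=S^1\times S^2,\qquad Y_k(\mu;-1/j)=Y_{k+j}.$$
The first assertion follows from (b).

Next, $E$ is irreducible. A sphere in $E$ misses $K$, so it is null-homologous in $Q$ and bounds a ball there. That ball cannot contain the essential loop $K$. Also, $\partial E$ is incompressible. The boundary of a compressing disc would be null-homologous in $Q$, hence a meridian of $K$, and we would obtain a sphere meeting $K$ exactly once. This sphere is nonseparating, so it is isotopic to $\pt\times S^2$. The handles of $M$ would then cancel, contrary to $M\not\cong B^4$.

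Let $J'\subset Y$ be the $(2,-1)$-cable of $\mu$. By (d), $Y(J';0)$ is a union of two irreducible manifolds along an incompressible torus, so it is irreducible. By (c), $I^w_*(Y(J';0))\ne0$. The other two terms in the triangle for $J'$ are $I_*(Y)$ and $I_*(Y_4)$, by (d) again. One of them is therefore nonzero, and so all of the isomorphic groups $I_*(Y_k)$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Only the absence of a splitting sphere remains. We first show that $\mu\ne1$ in $\pi_1(W_C)$. By Lemma~\ref{lem:floer} and (a), there is a nontrivial homomorphism $\rho:\pi_1(Y)\to\SU(2)$. Since $\mu$ is a normal generator, $g=\rho(\mu)\neq1$. For $\xi\in\SU(2)^m$, let $v_i(\xi)$ be the value of $v_i$ under $\rho$ and the substitution $x_j\mapsto\xi_j$. Consider
$$f:\SU(2)^m\to\SU(2)^m,\qquad f(\xi)=\big(v_i(\xi)\,g\,v_i(\xi)^{-1}\big)_{i=1}^m .$$
Moving the middle factor $g$ along a path to $1$ deforms $f$ to a constant map. Hence $f$ has Lefschetz number $1$ and has a fixed point. A fixed point satisfies the relations \eqref{eq:rel}, so it extends $\rho$ to $\pi_1(W_C)$. This extension is nontrivial on $\mu$.

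Now suppose that a topological 3-sphere $S\subset\operatorname{int}W_C$ separates $Y$ from $Y'$. Since $S$ is a simply connected absolute neighborhood retract, it has a neighborhood $U\subset\operatorname{int}W_C$ whose loops are all null-homotopic in $W_C$. Choose a smooth function $W_C\to[0,1]$ that is $0$ on $Y$, is $1$ on $Y'$, and takes only these two values outside $U$. The meridians of $C$ sweep out an annulus in $W_C$ running from $\mu\subset Y$ to $Y'$. An intermediate regular level of the function on this annulus separates its two boundary circles, so it contains a circle parallel to $\mu$. That circle lies in $U$. Thus $\mu$ is null-homotopic in $W_C$, a contradiction.
\end{proof}

\section{Exotic links in \texorpdfstring{$\#^n\CP^2$}{connected sums of CP2}}\label{sec:CP2}

The following lemma reduces the smooth splitting problem to the case of a product concordance.

\begin{lem}\label{lem:absorb}
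Let $N$ be a simply connected 4-manifold with $Y$ as a boundary component. Then $N\cup_YW_C$ is simply connected, and
$$N\cup_YW_C\cup_{Y'}\overline{W_C}\cong N$$
relative to the boundary.
\end{lem}

\begin{proof}
Gluing on $N$ kills $\pi_1(Y)$, so the relator $r_i$ of \eqref{eq:rel} becomes $x_i^{-1}$. This proves the first claim.

The boundary of $W_C\times I$, with the face $Y\times I$ removed, is $W_C\cup\overline{W_C}$. Each handle of $W_C$ gives a 5-dimensional handle of $W_C\times I$, which changes this part of the boundary by a surgery. Hence $W_C\cup\overline{W_C}$ is obtained from $(Y\times I)\,\#\,m(S^1\times S^3)$ by surgery on circles representing $r_1,\dots,r_m$. After $N$ is glued on, these circles represent $x_1^{-1},\dots,x_m^{-1}$ in $N\,\#\,m(S^1\times S^3)$, and Lemma~\ref{lem:circles} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Attach $|n|$ 2-handles to the top of $Q\times I$ along unlinked meridians of $K$, each with framing $n/|n|$. These circles form an unlink in a ball, so the result is $(Q\times I)\,\#\,(\#^n\CP^2)$, with its upper end identified with $Q$ by blowing down. Blowing down preserves the knot $K$ and lowers its framing by $n$. Thus $K\times I$ is a framed concordance in this manifold from the attaching curve of $M_n$ to that of $M$. Surgery on it gives the cobordism
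$$T:Y_n\to Y$$
obtained by attaching the same $|n|$ handles to $Y_n\times I$.

Follow this concordance by $C$ and apply Proposition~\ref{prop:link}. We obtain a link $L_{C,n}$ in $\#^n\CP^2$ with smoothly standard components and complement $T\cup_YW_C$. The handles of $T$ kill the normal generator $\mu$ of $\pi_1(Y_n)$, so $T$ is simply connected. By Lemma~\ref{lem:absorb}, so is $T\cup W_C$. Proposition~\ref{prop:top} now shows that $L_{C,n}$ is topologically standard.

Suppose that a smooth $S^3$ separates the ends of $T\cup W_C$. It then separates the ends of
$$T\cup W_C\cup\overline{W_C}\cong T,$$
where the diffeomorphism is that of Lemma~\ref{lem:absorb}. It remains to rule out such a sphere in $T$.

Reversing the orientation of $T$ replaces $(M,n)$ by $(-M,-n)$, so we may assume that $n<0$. Then $T$ is the composite of the $(-1)$-surgery traces
$$Y_n\to Y_{n+1}\to\dots\to Y_0=Y.$$
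It is negative definite, and by Lemma~\ref{lem:floer} it induces a nonzero map $I_*(Y_n)\to I_*(Y)$. The sphere, however, cuts $T$ into cobordisms $Y_n\to S^3$ and $S^3\to Y$, both simply connected and with $b^+=0$. By (a), the map factors through $I_*(S^3)=0$. This contradiction completes the proof.
\end{proof}

\section{Further remarks}\label{sec:further}

Section 7 of \cite{Ner} leaves open whether $M\cup W_C\cup-M'$ is the standard 4-sphere when the concordance $C$ is not ribbon. Proposition~\ref{prop:link} shows that it is, and that the components are standard. Our splitting obstructions still require the ribbon hypothesis.

The same lemmas also give \cite[Theorem 4]{Ner}, without its Andrews--Curtis hypothesis on the complement.

\begin{prop}
Let $(M,M')$ be a ribbon pair. If $M$ has a smooth embedding in $S^4$ that is topologically but not smoothly standard, then so does $M'$.
\end{prop}

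\begin{proof}
Write the given embedding as $S^4=M\cup-N$, where $N$ is simply connected. Since $L_C|_M$ is standard, $M\cong M'\cup\overline{W_C}$ relative to $Y$. This embeds $M'$ in $S^4$ with complement $-(N\cup W_C)$. The embedding is topologically standard by Lemma~\ref{lem:absorb} and Proposition~\ref{prop:top}. If it were smoothly standard, then $N\cup W_C\cong M'$ relative to $Y'$, and so
$$N\cong N\cup W_C\cup\overline{W_C}\cong M'\cup\overline{W_C}\cong M$$
relative to $Y$. By \eqref{eq:disc}, the given embedding of $M$ would then be smoothly standard.
\end{proof}

\end{document}
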